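\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sO}{\mathscr{O}}
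\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\Tr}{Tr}

\title[The discriminant condition for cospectrality]{A short proof of the discriminant condition for cospectrality over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15B36, 11C20, 11R04}
\keywords{Integer matrix, cospectral mate, Dedekind domain, discriminant, level}

\begin{document}

\begin{abstract}
Suppose that an orthogonal matrix conjugates one symmetric matrix over a Dedekind domain into another.
Van Werde, extending work of Wang and Yu, proved that every prime in the denominator of the orthogonal matrix divides the discriminant of the characteristic polynomial at least twice.

We prove this theorem, in its full generality, by scaling the eigenvectors and taking one determinant.
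The argument shows more: the square of the entire denominator divides the discriminant.
It also gives a short proof that Van Werde's algorithm for finding cospectral mates terminates and is complete.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}
Two symmetric integer matrices $\bX$ and $\bY$ have the same eigenvalues exactly when $\bQ^{\T}\bX\bQ=\bY$ for a real orthogonal matrix $\bQ$.
Following Van Werde \cite{VW}, they are called \emph{cospectral mates over $K$} if an orthogonal $\bQ$ with this property can be found with entries in the number field $K$.
To exclude or to list such mates, one tries to control the common denominator of the entries of $\bQ$, known as its \emph{level}.

The main theorem of \cite[\S2.2.1]{VW} does this through the discriminant $\Delta_{\bX}$ of the characteristic polynomial $\phi_{\bX}$: a prime ideal can divide the level only if its square divides $\Delta_{\bX}$.
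It holds over every Dedekind domain, and both the sufficient conditions and the search algorithm of that paper rest on it.

The case of odd primes and $K=\bbQ$ is due to Wang and Yu \cite{WY}.
They find a repeated factor of $\phi_{\bX}$ modulo $p$ and then solve the Sylvester system modulo $p^2$.
The general proof in \cite[\S3]{VW} passes through isotropic subspaces over the residue field, their primary decomposition, a lifting of kernel vectors modulo the square of the prime, and the Smith normal form.
A related result of Bhargava, Gross, and Wang \cite[Proposition 35]{BGW} on pairs of $p$-adic matrices belongs to the theory that parametrizes such pairs by ideals of orders.

There is a parallel theory for generalized cospectrality of graphs, with the walk matrix $W$ in place of the discriminant.
There, Wang, Luo, and Wang \cite{WLW} bound the exponent of an odd prime $p$ in the level by half its exponent in $\det W$, provided that $W$ has corank one modulo $p$.
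A lattice-theoretic treatment of levels in that setting is given by Xiang \cite{Xiang}.

Our proof of the main theorem does not reduce modulo a prime.
We scale the eigenvectors of $\bX$ so that the matrix $\bU$ which they form satisfies
\[
    \bU\bU^{\T}=\phi_{\bX}'(\bX),\qquad\text{and hence}\qquad \det(\bU)^2=\Delta_{\bX}.
\]
The entries of $\bU$ and of $\bU^{\T}\bQ$ turn out to have integral squares, so they are integral.
Thus $\det(\bU)$ is a common denominator for $\bQ$, and the square of the level divides $\Delta_{\bX}$.

The scaling comes from the classical fact that $\operatorname{adj}(\lambda\bI-\bX)$ has rank one at a simple eigenvalue $\lambda$.
This is the content of a formula of Thompson and McEnteggert \cite{TM}, and it underlies the eigenvector--eigenvalue identity surveyed in \cite{DPTZ}.
The use of the matrix $\phi_{\bX}'(\bX)$ is taken from \cite{VW}, where it is credited to Lvov.
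Eigenvectors over number fields were used to study rational orthogonal matrices by Ji, Wang, and Zhang \cite{JWZ}.
To our knowledge, neither the present argument nor the resulting bound on the whole level has appeared before.

\begin{example}\label{ex:intro}
The whole proof can be seen on the matrices
\[
    \bX=\begin{pmatrix}4&2\\2&1\end{pmatrix},\qquad
    \bQ=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},\qquad
    \bQ^{\T}\bX\bQ=\begin{pmatrix}4&-2\\-2&1\end{pmatrix}.
\]
Here $\phi_{\bX}=x(x-5)$, and $\phi_{\bX}'(\bX)=\bX+(\bX-5\bI)$ is a sum of two matrices of rank one.
Write them as $u_1u_1^{\T}$ and $u_2u_2^{\T}$, and put $\bU=[u_1,u_2]$.
With $\mathrm{i}=\sqrt{-1}$, we may take
\[
    \bU^{\T}=\begin{pmatrix}2&1\\ \mathrm{i}&-2\mathrm{i}\end{pmatrix},\qquad
    \bU^{\T}\bQ=\begin{pmatrix}2&-1\\ -\mathrm{i}&-2\mathrm{i}\end{pmatrix}.
\]
All these entries are algebraic integers.
So $\det(\bU)=-5\mathrm{i}$, a square root of $\Delta_{\bX}=-25$, clears the denominators of $\bQ$.
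\end{example}

\subsubsection*{Outline}
Section \ref{sec:results} contains the statements.
The main theorem is proved entirely within Section \ref{sec:mainproof}.
The rest of Section \ref{sec:dedekind}, together with Sections \ref{sec:number} and \ref{sec:algorithm}, recovers the other theorems of \cite{VW}.
No result of \cite{VW} is assumed.

\section{Results}\label{sec:results}

\subsection{General framework}\label{sec:framework}
We work under the hypotheses of \cite[\S2.1]{VW}.
Let $R$ be a Dedekind domain of any characteristic, with fraction field $K$.
The letter $\cP$ always denotes a nonzero prime ideal of $R$, and $v_{\cP}$ is its valuation, with $v_{\cP}(0)=\infty$.
Every ideal divides the zero ideal.

Let $\bX\in R^{n\times n}$ be symmetric, and put
\[
    \phi_{\bX}(x):=\det(x\bI-\bX),\qquad \Delta_{\bX}:=\det\bigl(\phi_{\bX}'(\bX)\bigr).
\]
Up to sign, $\Delta_{\bX}$ is the usual discriminant of $\phi_{\bX}$.
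Let $\bQ\in K^{n\times n}$ be such that
\begin{equation}\label{eq:setting}
    \bQ^{\T}\bQ\in R^{n\times n}\qquad\text{and}\qquad \bX\bQ=\bQ\bY\ \text{ for some }\ \bY\in R^{n\times n}.
\end{equation}
We do not require $\bQ$ to be orthogonal, or even invertible.
Its \emph{level} is the ideal $\cL:=\{r\in R: r\bQ\in R^{n\times n}\}$, so that
\begin{equation}\label{eq:level}
    v_{\cP}(\cL)=\max\bigl\{0,\ -\min\nolimits_{i,j}v_{\cP}(\bQ_{i,j})\bigr\}.
\end{equation}

\subsection{Results over Dedekind domains}\label{sec:resultsdedekind}

\subsubsection{Sufficient condition}
The second sentence of the next theorem is the main theorem of \cite{VW}.

\begin{theorem}\label{thm:main}
Under \eqref{eq:setting}, we have $\cL^2\mid\Delta_{\bX}R$.
In particular, $\cP\mid\cL$ implies $\cP^2\mid\Delta_{\bX}R$.
\end{theorem}

Thus $\bQ$ has entries in $R$ whenever the ideal $\Delta_{\bX}R$ is nonzero and square-free.

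\begin{remark}
Equality can hold in Theorem \ref{thm:main}.
Take coprime integers $s,t$ of opposite parity, put $c=s^2+t^2$, and let
\[
    \bX=\begin{pmatrix}s^2&st\\ st&t^2\end{pmatrix},\qquad
    \bQ=\frac1c\begin{pmatrix}s^2-t^2&-2st\\ 2st&s^2-t^2\end{pmatrix}.
\]
Then $\bQ$ is orthogonal and $(s,t)\bQ=(s,-t)$, so $\bQ^{\T}\bX\bQ$ is an integer matrix.
We have $\cL=c\bbZ$ and $\Delta_{\bX}=-c^2$.
The choice $s+t\mathrm{i}=(2+\mathrm{i})^e$ gives $c=5^e$, so the bound is attained for every exponent.
\end{remark}

\subsubsection{Constraints on the matrix $\bQ$}
The following notions are those of \cite[\S2.2.2]{VW}.
Fix $\cP$, write $\bbF_{\cP}:=R/\cP$, and let $\Gamma\in\bbF_{\cP}[x]$ be the monic polynomial of largest degree whose square divides $\phi_{\bX}\bmod\cP$.

\begin{definition}
The \emph{Krylov space} $\sK_{\bX}(w_1,\ldots,w_m)$ is the smallest $\bX$-stable submodule of $R^n$ containing $w_1,\ldots,w_m\in R^n$.
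A submodule $\sM\subseteq R^n$ is called
\begin{enumerate}
    \item \emph{isotropic up to level $\cP^e$} if $y^{\T}z\in\cP^e$ for all $y,z\in\sM$;
    \item \emph{$\Gamma$-contractive up to level $\cP^e$} if $\Gamma(\bX)y\equiv0\bmod\cP^{k+1}$ whenever $0\le k<e$ and $y\in\sM$ satisfies $y\equiv0\bmod\cP^k$.
\end{enumerate}
In (2), the choice of a lift of $\Gamma$ to $R[x]$ does not matter.
\end{definition}

Isotropy is limited by the discriminant, and it implies contractivity:

\begin{proposition}\label{prop:isotropy}
Let $\sM\subseteq R^n$ be an $\bX$-stable submodule, and let $e\ge1$.
\begin{enumerate}
    \item[(a)] If $\sM$ is isotropic up to level $\cP^e$ and contains a vector $w\not\equiv0\bmod\cP$, then $\cP^e\mid\Delta_{\bX}R$.
    \item[(b)] If $\sM$ is isotropic up to level $\cP^{2e}$, then it is $\Gamma$-contractive up to level $\cP^e$.
\end{enumerate}
\end{proposition}

For integer matrices with $\Delta_{\bX}\ne0$ and rings of integers $R$, the existence of some bound on $e$ in (a) is obtained in \cite[\S5.3.1]{VW} from Hilbert's Nullstellensatz.
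Part (b) gives the two theorems of \cite[\S2.2.2]{VW}:

\begin{corollary}\label{cor:columns}
Suppose that $\cP^e\mid\cL$ with $e\ge1$, and let $\sM$ be spanned by the columns of the matrices $\ell\bQ$ with $\ell\in\cL$.
Then $\sM=\sK_{\bX}(w_1,\ldots,w_m)$ for some vectors with $w_1\not\equiv0\bmod\cP$.
Both $\sM$ and $\sK_{\bX}(w_1)$ are isotropic up to level $\cP^{2e}$ and $\Gamma$-contractive up to level $\cP^e$.
\end{corollary}

\subsection{Algebraic number fields}\label{sec:resultsnumber}
Now let $R=\sO_K$ be the ring of integers of a number field $K$, and let $\bX\in\bbZ^{n\times n}$ be symmetric with $\Delta_{\bX}\ne0$.
The sufficient conditions of \cite[\S2.3.1]{VW} take a quantitative form.

\begin{corollary}\label{cor:number}
Assume \eqref{eq:setting}.
If $\cP$ lies above the prime number $p$, then
\begin{equation}\label{eq:ramified}
    2v_{\cP}(\cL)\le v_{\cP}(p)\,v_p(\Delta_{\bX}).
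\end{equation}
Hence $\cL=\sO_K$ if $\Delta_{\bX}$ is square-free and none of its prime divisors ramifies in $K$.
If in addition $K$ is totally real and $\bQ^{\T}\bQ=\bI$, then $\bQ$ is a signed permutation matrix.
\end{corollary}

We also recover the guarantee of \cite[\S2.3.2]{VW} for the search algorithm \cite[Algorithm 1]{VW}, which is recalled in Section \ref{sec:algorithm}.
The bound on its exponents $E_{\cP}$ is an addition.

\begin{theorem}\label{thm:algorithm}
Let $K$ be totally real.
Then the algorithm terminates, with $E_{\cP}\le v_{\cP}(\Delta_{\bX})/2$ for each prime $\cP$ that it examines.
Its output is the set of all orthogonal $\bQ\in K^{n\times n}$ for which $\bQ^{\T}\bX\bQ$ has entries in $\sO_K$.
\end{theorem}

\section{Matrices over a Dedekind domain --- Proofs for Section \ref{sec:resultsdedekind}}\label{sec:dedekind}

\subsection{Scaled eigenvectors --- Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
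Let $\oK$ be an algebraic closure of $K$, and let $\oR$ consist of the elements of $\oK$ that are integral over $R$.
We use three textbook facts \cite[Chapter V]{ZS}: $\oR$ is a ring, it contains the roots of every monic polynomial in $\oR[x]$, and $\oR\cap K=R$ because Dedekind domains are integrally closed.

\begin{lemma}\label{lem:key}
Let $q\in\oK^n$ satisfy $q^{\T}\bX^kq\in R$ for all $k\ge0$.
Then $\Delta_{\bX}\,q_j^2\in\oR$ for every coordinate $q_j$ of $q$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_n\in\oR$ be the roots of $\phi_{\bX}$.
We may assume that $\Delta_{\bX}=\prod_i\phi_{\bX}'(\lambda_i)$ is nonzero, so the roots are distinct and $\bX$ is diagonalizable over $\oK$.
Put
\[
    g_i(x):=\prod_{m\ne i}(x-\lambda_m)\in\oR[x].
\]
This polynomial vanishes at all eigenvalues but one, so $g_i(\bX)$ has rank one.
Being symmetric, it has the form $c\,uu^{\T}$ with $c\in\oK$ and $u\in\oK^n$.
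Absorbing $\sqrt{c}$ into $u$, we write $g_i(\bX)=u_iu_i^{\T}$.
The matrix $\bU:=[u_1,\ldots,u_n]$ then satisfies
\[
    \bU\bU^{\T}=\sum_i g_i(\bX)=\phi_{\bX}'(\bX),\qquad\text{so}\qquad\det(\bU)^2=\Delta_{\bX}.
\]

Let $\bB$ be the identity matrix with its $j$th column replaced by $q$, so that $\det(\bB)=q_j$.
Every column $b$ of $\bB$ has $b^{\T}\bX^kb\in R$ for all $k$, and therefore
\[
    (u_i^{\T}b)^2=b^{\T}g_i(\bX)\,b\in\oR.
\]
It follows that $u_i^{\T}b\in\oR$.
These are the entries of $\bU^{\T}\bB$, and hence
\[
    \Delta_{\bX}\,q_j^2=\det(\bU^{\T}\bB)^2\in\oR.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:setting}, the matrix $\bQ^{\T}\bX^k\bQ=(\bQ^{\T}\bQ)\bY^k$ has entries in $R$ for all $k\geq 0$.
So Lemma \ref{lem:key} applies to each column of $\bQ$, and every entry $a$ of $\bQ$ satisfies $\Delta_{\bX}a^2\in\oR\cap K=R$.
By \eqref{eq:level}, this gives $2v_{\cP}(\cL)\le v_{\cP}(\Delta_{\bX})$ for every $\cP$.
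\end{proof}

\begin{remark}
One may place several columns of $\bQ$ in $\bB$ and fill up with standard basis vectors.
Up to sign, every minor $\mu$ of $\bQ$ is the determinant of such a matrix, so the same proof gives $\Delta_{\bX}\mu^2\in R$.
In this form the statement and its proof hold over any integrally closed domain.
\end{remark}

\subsection{Krylov spaces --- Proof of Proposition \ref{prop:isotropy} and Corollary \ref{cor:columns}}
The localization $R_{\cP}$ is a discrete valuation ring with residue field $\bbF_{\cP}$.
Let $\pi$ be a uniformizer.
In part (b) we follow \cite[\S\S3.2--3.3]{VW}, except that a standard duality argument replaces the primary decomposition.

\begin{proof}[Proof of Proposition \ref{prop:isotropy}]
(a) We have $w^{\T}\bX^kw\in\cP^e$ for all $k$.
Lemma \ref{lem:key}, applied over $R_{\cP}$ to $q=w/\sqrt{\pi^e}$, gives $\Delta_{\bX}w_j^2/\pi^e\in R_{\cP}$ for all $j$.
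Take $j$ with $w_j\notin\cP$.

(b) Let $0\le k<e$, and let $y\in\sM$ satisfy $y\equiv0\bmod\cP^k$.
Then $z:=y/\pi^k$ lies in $R_{\cP}^n$, and $z^{\T}\bX^jz\in\pi^{2e-2k}R_{\cP}$ for all $j$.
So the reductions of the vectors $\bX^jz$ span a subspace $S\subseteq\bbF_{\cP}^n$ with
\[
    S\subseteq S^{\perp}\subseteq\bbF_{\cP}^n.
\]
The space $S$ is $\bX$-stable, and by the symmetry of $\bX$ so is $S^{\perp}$.
The standard bilinear form identifies $\bbF_{\cP}^n/S^{\perp}$ with the dual of $S$, on which $\bX$ acts as the transpose of $\bX|_S$.
Thus $\bX$ has the same characteristic polynomial $\psi$ on $S$ and on $\bbF_{\cP}^n/S^{\perp}$.
It follows that $\psi^2\mid\phi_{\bX}$ over $\bbF_{\cP}$, and so $\psi\mid\Gamma$.
The Cayley--Hamilton theorem on $S$ now gives $\Gamma(\bX)z\equiv0\bmod\pi$.
Multiply by $\pi^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:columns}]
By \eqref{eq:setting}, the module $\sM$ is $\bX$-stable and $y^{\T}z\in\cL^2\subseteq\cP^{2e}$ for all $y,z\in\sM$.
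Choose $\ell\in\cL$ with $v_{\cP}(\ell)=v_{\cP}(\cL)$.
By \eqref{eq:level}, some column $w_1$ of $\ell\bQ$ is nonzero modulo $\cP$.
As $R$ is Noetherian, $w_1$ extends to a finite generating set of $\sM$, whose Krylov space is $\sM$ by stability.
Proposition \ref{prop:isotropy}(b) applies to both $\sM$ and $\sK_{\bX}(w_1)$.
\end{proof}

\section{Matrices over number fields --- Proof of Corollary \ref{cor:number}}\label{sec:number}
Total reality enters only through the following well-known fact; compare \cite[\S4.2]{VW}.

\begin{lemma}\label{lem:finite}
Let $K$ be totally real and $\ell\in\sO_K$.
Only finitely many $V\in\sO_K^n$ satisfy $V^{\T}V=\ell^2$.
For $\ell=1$, they are the standard basis vectors and their negatives.
\end{lemma}

\begin{proof}
Let $d=[K:\bbQ]$.
Each of the $d$ embeddings $\sigma:K\to\bbR$ satisfies $|\sigma(V_i)|\le|\sigma(\ell)|$.
These embeddings realize $\sO_K$ as a lattice in $\bbR^d$, so each $V_i$ is one of the finitely many lattice points in a given box.

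For nonzero $a\in\sO_K$, the inequality of arithmetic and geometric means gives $\Tr_{K/\bbQ}(a^2)\ge d\,|N_{K/\bbQ}(a)|^{2/d}\ge d$.
If $\ell=1$, then $\sum_i\Tr_{K/\bbQ}(V_i^2)=d$.
So exactly one coordinate is nonzero, and its square is $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:number}]
The right-hand side of \eqref{eq:ramified} equals $v_{\cP}(\Delta_{\bX})$, so the inequality is Theorem \ref{thm:main}.
If $\Delta_{\bX}$ is square-free with unramified prime divisors, then this side is at most $1$ for every $\cP$, which forces $\cL=\sO_K$.
For the last claim, apply Lemma \ref{lem:finite} with $\ell=1$ to the mutually orthogonal columns of $\bQ$.
\end{proof}

\section{Algorithmic search for cospectral mates}\label{sec:algorithm}

\subsection{Algorithm outline}
Let $\bX$ and $K$ be as in Theorem \ref{thm:algorithm}.
The procedure in \cite[Algorithm 1]{VW} consists of the following steps.
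\begin{description}
    \item[Step 1. Primes]
    List the primes $\cP$ with $\cP^2\mid\Delta_{\bX}\sO_K$.

    \item[Step 2. Exponents]
    Let $\bbW_{\cP}(e)$ be the set of residues modulo $\cP^e$ of those $w\in\sO_K^n$, nonzero modulo $\cP$, for which $\sK_{\bX}(w)$ is isotropic up to level $\cP^{2e}$ and $\Gamma$-contractive up to level $\cP^e$.
    For each listed prime, compute these sets for $e=1,2,\ldots$ until one is empty.
    Call the index of that set $E_{\cP}+1$.

    \item[Step 3. Columns]
    For each family of exponents $0\le e_{\cP}\le E_{\cP}$, choose a nonzero $\ell\in\sO_K$ with $v_{\cP}(\ell)=e_{\cP}$ at all listed primes.
    Record $V/\ell$ for every $V\in\sO_K^n$ that satisfies $V^{\T}V=\ell^2$ and reduces to an element of $\bbW_{\cP}(e_{\cP})$ whenever $e_{\cP}\ge1$.

    \item[Step 4. Matrices]
    Form all orthogonal matrices $\bQ$ whose columns were recorded, and output those with $\bQ^{\T}\bX\bQ\in\sO_K^{n\times n}$.
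\end{description}
Methods for carrying out these steps quickly are developed in \cite[\S5.2]{VW}.
We do not revisit them, and we make no claim about running time.

\subsection{Termination and completeness --- Proof of Theorem \ref{thm:algorithm}}
\begin{proof}
The list in Step 1 is finite because $\Delta_{\bX}\ne0$.
By Proposition \ref{prop:isotropy}(b), the contractivity condition in Step 2 is automatic.
So $\bbW_{\cP}(e)$ is obtained by solving $w^{\T}\bX^kw=0$ for $0\le k<n$ over the finite ring $\sO_K/\cP^{2e}$.
By Proposition \ref{prop:isotropy}(a), it is empty once $2e>v_{\cP}(\Delta_{\bX})$.
Hence Step 2 stops with $E_{\cP}\le v_{\cP}(\Delta_{\bX})/2$.
In Step 3, the element $\ell$ exists by the Chinese remainder theorem, and Lemma \ref{lem:finite} leaves a finite search for $V$.
Step 4 is then finite as well.

Every matrix in the output has the required properties by Step 4.
Conversely, let $\bQ\in K^{n\times n}$ be orthogonal with $\bY:=\bQ^{\T}\bX\bQ\in\sO_K^{n\times n}$, and let $q$ be its $j$th column.
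We must show that $q$ is recorded.

Put $e_{\cP}:=\max\{0,-\min_iv_{\cP}(q_i)\}$.
By Theorem \ref{thm:main}, $e_{\cP}=0$ unless $\cP$ is listed.
Take any nonzero $\ell\in\sO_K$ with $v_{\cP}(\ell)=e_{\cP}$ at the listed primes.
Then $V:=\ell q$ lies in $\sO_K^n$, it is nonzero modulo $\cP$ whenever $e_{\cP}\ge1$, and
\[
    V^{\T}\bX^kV=\ell^2\,(\bY^k)_{j,j}\in\cP^{2e_{\cP}}\qquad\text{for all }k\ge0.
\]
By Proposition \ref{prop:isotropy}(b), $V$ therefore reduces to an element of $\bbW_{\cP}(e)$ for each $1\le e\le e_{\cP}$.
In particular $e_{\cP}\le E_{\cP}$, so Step 3 visits this family of exponents.
Since $V^{\T}V=\ell^2$, it records $q=V/\ell$, whichever $\ell$ it chooses.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGW}
M.~Bhargava, B.~H. Gross, and X.~Wang,
\emph{A positive proportion of locally soluble hyperelliptic curves over $\bbQ$ have no point over any odd degree extension},
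J. Amer. Math. Soc. \textbf{30} (2017), 451--493.

\bibitem{DPTZ}
P.~B. Denton, S.~J. Parke, T.~Tao, and X.~Zhang,
\emph{Eigenvectors from eigenvalues: a survey of a basic identity in linear algebra},
Bull. Amer. Math. Soc. \textbf{59} (2022), 31--58.

\bibitem{JWZ}
Y.~Ji, W.~Wang, and H.~Zhang,
\emph{Generalized spectral characterization of signed trees},
arXiv:2310.00846 (2023).

\bibitem{TM}
R.~C. Thompson and P.~McEnteggert,
\emph{Principal submatrices II: the upper and lower quadratic inequalities},
Linear Algebra Appl. \textbf{1} (1968), 211--243.

\bibitem{VW}
A.~Van Werde,
\emph{Finding all cospectral mates over a number field},
arXiv:2608.12410 (2026).

\bibitem{WLW}
W.~Wang, J.~Luo, and L.~Wang,
\emph{On the levels of rational regular orthogonal matrices for generalized cospectral graphs},
arXiv:2602.14213 (2026).

\bibitem{WY}
W.~Wang and T.~Yu,
\emph{Square-free discriminants of matrices and the generalized spectral characterizations of graphs},
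arXiv:1608.01144 (2016).

\bibitem{Xiang}
Z.~Xiang,
\emph{Almost all graphs are determined by their generalized spectrum},
arXiv:2610.11047 (2026).

\bibitem{ZS}
O.~Zariski and P.~Samuel,
\emph{Commutative Algebra, Volume I},
Van Nostrand, 1958.

\end{thebibliography}

\end{document}
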